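\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\overline\partial_b}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[A mean value proof of the Morse inequalities]{A mean value proof of the Morse inequalities for CR manifolds with $S^1$-action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weak and strong Morse inequalities of Hsiao and Li for the Fourier components of Kohn--Rossi cohomology, and of the pointwise Szeg\H{o} kernel estimates behind them. The value of a low-energy form at a point is close to its integral against an explicit Gaussian. The error is controlled by a small multiple of the quantity being estimated, so it can be absorbed. The proof needs no uniform elliptic estimates, no convergent subsequences and no heat kernel asymptotics on the manifold.
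\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To embed a compact CR manifold $X$ of dimension $2n-1$ in complex space, one must first produce many CR functions. A transversal CR action of the circle splits these functions into Fourier components $H^0_{b,m}(X)$. Epstein \cite{Ep} showed that the components with $m>0$ suffice for an embedding when $X$ is strongly pseudoconvex, $n=2$ and the action is free. In general one asks when $\dim H^0_{b,m}(X)$ grows like $m^{n-1}$. Hsiao and Li \cite{HL} gave a criterion by proving Morse inequalities for all the groups $H^q_{b,m}(X)$, with no assumption on the Levi form. For circle bundles these are Demailly's holomorphic Morse inequalities \cite{D85}.

Two methods are known for the theorem of Hsiao and Li. Their own follows Berman \cite{Be}. Uniform G\aa rding inequalities and the Sobolev and Rellich theorems give a limit of rescaled harmonic forms, which is then bounded using the $L^2$-harmonic space of a model operator. The lower bound needs test forms controlled under powers of the Laplacian, and a second round of elliptic estimates. The later scaling arguments of Hsiao--Zhu \cite{HZ} and Chiang \cite{Ch1,Ch2}, in related settings, also rest on uniform Sobolev estimates.

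The other method finds the asymptotics of the heat kernel, as Bismut \cite{Bi}, Bouche \cite{Bo}, Demailly \cite{D91} and Ma--Marinescu \cite{MM} did for line bundles (see \cite{LMMW} for a recent extension). Huang and Shao \cite{HS} reproved the theorem in this way from estimates of Hsiao and Huang \cite{HH}. Puchol \cite{Pu} treated orbifolds, with an additional off-diagonal analysis near the singular set.

Here we replace this analysis by one approximate mean value formula, Lemma~\ref{mean}. Let $M_m^2$ be the maximum of the low-energy Szeg\H{o} kernel function divided by $m^{n-1}$. Integration by parts against a Gaussian gives
\[
M_m\le C+Cm^{-1/2}M_m .
\]
So $M_m$ is bounded, and the same formula then gives the sharp pointwise estimates. The formula holds at every point, including those where the Levi form degenerates or the stabilizer is nontrivial. We recover the main theorems \cite[Theorems 2.2 and 2.5]{HL} and the local results \cite[Theorems 2.1 and 2.4]{HL}. The unspecified sequence $\delta_m$ in the last of these can be taken to be $1/m$.

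We quote two results: the coordinates of Baouendi--Rothschild--Treves, and the spectral theorem for a single elliptic operator on a compact manifold. Several ideas are borrowed. The scaling and the Gaussian test form come from \cite{Be,HL}, and the final linear algebra from \cite{D85}. The Gaussians are given by Mehler's formula, as in the heat kernel proofs, and the differentiation in Lemma~\ref{mean} is Duhamel's principle. Approximate reproducing formulas for holomorphic sections of positive line bundles are the basis of \cite{BBS}. Our contribution is to apply Duhamel's principle inside the finite-dimensional low-energy space, where absorption closes the estimate.

\subsection{Set up and terminology}

Throughout, $(X,T^{1,0}X)$ is a compact connected CR manifold of dimension $2n-1$, $n\ge2$, and we put $d=n-1$. The circle acts on $X$ with infinitesimal generator $T$. The action is CR and transversal: it preserves $T^{1,0}X$, and
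\[
\C TX=T^{1,0}X\oplus T^{0,1}X\oplus\C T .
\]
Since $T$ has no zeros, all stabilizers are finite. Let $X_k$ be the set of points whose stabilizer has order $k$. As in \cite{HL}, we assume that $X_{\rm reg}:=X_1$ is not empty. The following standard fact is proved in the appendix.

\begin{lemma}\label{null}
The set $X\setminus X_{\rm reg}$ has measure zero.
\end{lemma}

Let $\omega_0$ be the real $1$-form that annihilates $T^{1,0}X\oplus T^{0,1}X$ and has $\omega_0(T)=-1$. The Levi form is $\mathcal L(U,\overline V)=\frac1{2i}\omega_0([U,\overline V])$ for sections $U,V$ of $T^{1,0}X$. Let $X(q)$ be the set where it has $q$ negative and $d-q$ positive eigenvalues.

The Lie derivative along $T$ acts on the space $\Omega^{0,q}(X)$ of smooth $(0,q)$-forms and commutes with the tangential Cauchy--Riemann operator $\db$. Hence, for $m\in\mathbb Z$, the spaces
\[
\Omega^{0,q}_m(X)=\{u\in\Omega^{0,q}(X):Tu=imu\},\qquad 0\le q\le d,
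\]
form a complex. Its cohomology groups are denoted by $H^q_{b,m}(X)$.

\subsection{Hermitian CR geometry}

Fix an invariant Hermitian metric on $T^{1,0}X$; one exists by averaging. Extend it to $T^{0,1}X$ by conjugation, and to $\C TX$ by making the three summands orthogonal and $|T|=1$. This determines the volume form $dv_X$, the determinant $\det\mathcal L_x$ and the $L^2$ product $(\cdot|\cdot)$ on forms. Put
\[
D=\db+\db^{\,*},\qquad \Box_b=D^2 .
\]
Both operators commute with the action.

Recall that a formally self-adjoint elliptic operator $\Delta$ of positive order on a compact manifold has an orthonormal basis of smooth eigensections, that its eigenvalues are discrete and of finite multiplicity, and that $C^\infty=\ker\Delta\oplus\Delta(C^\infty)$ \cite[Ch.~III, \S5]{LM}. The operator $\Delta=\Box_b-T^2-m^2$ is elliptic by transversality. It commutes with the Fourier projection onto $\Omega^{0,q}_m(X)$ and equals $\Box_b$ on that space. So the same conclusions hold for $\Box_b$ on $\Omega^{0,q}_m(X)$, and as usual its kernel is isomorphic to $H^q_{b,m}(X)$.

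For $\sigma\ge0$, let $\mathcal H^q_{m,\le\sigma}\subset\Omega^{0,q}_m(X)$ be the span of the eigenforms of $\Box_b$ with eigenvalue at most $\sigma$. These finite-dimensional spaces form a subcomplex that is stable under $\db^{\,*}$ and contains the harmonic forms. Its cohomology is therefore $H^\bullet_{b,m}(X)$. By rank and nullity,
\begin{equation}\label{rank}
\sum_{j=0}^q(-1)^{q-j}\bigl(\dim\mathcal H^j_{m,\le\sigma}-\dim H^j_{b,m}(X)\bigr)=\dim\db\mathcal H^q_{m,\le\sigma}\ \ge0,
\end{equation}
and the right side vanishes for $q=d$.

\subsection{Canonical local coordinates}

By \cite[Proposition I.2]{BRT}, every point has a neighborhood with coordinates $(z,\theta)\in\C^d\times\mathbb R$ in which $T=\partial_\theta$ and $T^{1,0}X$ is spanned by
\[
Z_j=\partial_{z_j}+i\varphi_{z_j}\partial_\theta,\qquad 1\le j\le d,
\]
where $\varphi=\varphi(z)$ is smooth and real. In such coordinates $\mathcal L(Z_j,\overline Z_l)=\varphi_{z_j\bar z_l}$ and $\db(f\,d\bar z^J)=\sum_j\overline Z_jf\,d\bar z_j\wedge d\bar z^J$.

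Let $x$ be a point of the chart. A complex affine change of $z$ and a translation of $\theta$ move $x$ to the origin and make the $Z_j(x)$ an orthonormal basis diagonalizing $\mathcal L_x$. For a holomorphic polynomial $h(z)$ of degree at most two, replacing $\theta$ by $\theta+2\operatorname{Im}h$ replaces $\varphi$ by $\varphi-2\operatorname{Re}h$. So we can also arrange that
\begin{equation}\label{phi}
\varphi(z)=\sum_j\lambda_j|z_j|^2+O(|z|^3),
\end{equation}
where the $\lambda_j$ are the eigenvalues of $\mathcal L_x$.

Cover $X$ by finitely many compact sets, each contained in a chart. As $x$ varies in one of them, these changes of coordinates and their inverses stay bounded. Hence there is $r\in(0,1)$ such that every $x$ is the origin of a normalized chart $B\times(-r,r)$, $B=\{|z|<r\}$, in which $\varphi$, the metric and its inverse have $C^l$ bounds independent of $x$, for each $l$.

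The Gram--Schmidt process turns $d\bar z_1,\dots,d\bar z_d$ into an orthonormal frame $e^1,\dots,e^d$, independent of $\theta$, with $e^j=d\bar z_j$ at $x$. Let $dv$ be $2^d$ times Lebesgue measure on $\C^d$. Then $dv_X=w(z)^2\,dv\,d\theta$ with $w>0$ and $w(0)=1$.

\begin{lemma}\label{tube}
The map $\Phi:B\times S^1\to X$, $\Phi(z,\zeta)=\zeta\circ(z,0)$, is a local diffeomorphism whose fibers have at most $\kappa$ points, with $\kappa$ independent of $x$. If $x\in X_k$ and $B$ is replaced by a sufficiently small concentric ball, one can take $\kappa=k$.
\end{lemma}

\begin{proof}
For every open arc $I$ of length $2r$, the restriction of $\Phi$ to $B\times I$ is a rotate of the chart, hence an open embedding. Covering $S^1$ by such arcs gives the first claim. If $\Phi(z,\zeta)=\Phi(z',\zeta')$, then $\zeta'/\zeta$ moves $(z',0)$ to $(z,0)$. For small $B$, continuity forces $\zeta'/\zeta$ to lie at angular distance less than $r$ from the stabilizer of $x$. So each fiber is contained in $k$ of the sets $B\times I$.
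\end{proof}

\subsection{The scaling technique}

From now on $m\ge1$. Constants $C$ may depend on the radius of $B$, but not on $m$ or $x$. Constants $C_\tau$ may also depend on $\tau$.

Let $\Lambda$ be the exterior algebra of $\C^d$, with orthonormal basis $\mathbf e_J$, $J\subset\{1,\dots,d\}$, and let $\varepsilon_j$ be exterior multiplication by the $j$-th basis vector. Norms and products of $\Lambda$-valued functions on $\C^d$ are taken in $L^2(dv)$ unless marked otherwise. In the chart at $x$, a form $u\in\Omega^{0,\bullet}_m(X)$ reads $u=e^{im\theta}\sum_Ju_J(z)e^J$. Define
\[
(R_mu)(z)=m^{-d/2}\sum_J(wu_J)(z/\sqrt m)\,\mathbf e_J,\qquad z\in\sqrt m\,B .
\]
Since $|u|$ and $dv_X$ are invariant, Lemma~\ref{tube} gives
\begin{equation}\label{norm}
\|R_mu\|^2=\frac1{2\pi}\int_{B\times S^1}\Phi^*(|u|^2dv_X)\le\frac{\kappa}{2\pi}\|u\|^2 .
\end{equation}

Let $A_j(z)$ be the matrix of $d\bar z_j\wedge$ in the frame $e^J$, so that $A_j(0)=\varepsilon_j$. On the vector $\sum_Jwu_J\mathbf e_J$, the operator $\db$ acts as $\sum_jA_j(\partial_{\bar z_j}+m\varphi_{\bar z_j})$ plus a matrix independent of $m$. Because of the factor $w$, the operator $\db^{\,*}$ acts as the formal adjoint of this with respect to $dv$. Thus $D$ acts as
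\[
\sum_{j=1}^d\bigl[A_j(\partial_{\bar z_j}+m\varphi_{\bar z_j})+A_j^*(-\partial_{z_j}+m\varphi_{z_j})\bigr]+W
=\sum_{l=1}^{2d}G_l\partial_l+mV+W .
\]
Here the $\partial_l$ are the real partial derivatives, the smooth matrices $G_l,V,W$ do not depend on $m$, and $V(0)=0$. Writing $y=z/\sqrt m$, we obtain
\begin{equation}\label{Dm}
R_mD=\sqrt m\,D_mR_m,\qquad D_m=\sum_lG_l(y)\partial_l+\sqrt m\,V(y)+m^{-1/2}W(y),
\end{equation}
and $D_m$ is formally self-adjoint for $dv$. Let $V_1$ be the linear Taylor term of $V$. By \eqref{phi}, the model operator $D_\infty=\sum_lG_l(0)\partial_l+V_1(z)$ is
\[
D_\infty=\sum_j(\varepsilon_ja_j+\varepsilon_j^*a_j^*),\qquad a_j=\partial_{\bar z_j}+\lambda_jz_j,\quad a_j^*=-\partial_{z_j}+\lambda_j\bar z_j .
\]

Fix $\chi\in C_0^\infty(B)$ with $0\le\chi\le1$ and $\chi(0)=1$, and put $\chi_m(z)=\chi(y)$. Viewing $\chi_m$ as a multiplication operator, set
\[
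F_m=\sqrt m\,(D_m\chi_m-\chi_mD_\infty)=\sum_lb_l\partial_l+c .
\]
Its coefficients are
\[
b_l=\sqrt m\,\chi(y)\bigl(G_l(y)-G_l(0)\bigr),\qquad
c=m\chi(y)(V-V_1)(y)+\Bigl(\chi W+\sum_lG_l\partial_l\chi\Bigr)(y).
\]
By Taylor's formula, on all of $\C^d$,
\begin{equation}\label{F}
|b_l|\le C|z|,\qquad|\nabla b_l|\le C,\qquad|c|+|\nabla c|\le C(1+|z|)^2 .
\end{equation}

We now introduce Mehler's Gaussians. Given $J$, put $\mu_j=-\lambda_j$ for $j\in J$ and $\mu_j=\lambda_j$ for $j\notin J$. For $t>0$ let $s_j=\mu_j\coth(t\mu_j)$, read as $1/t$ when $\mu_j=0$. Then
\begin{equation}\label{s}
\partial_ts_j=\mu_j^2-s_j^2,\qquad\max(|\mu_j|,1/t)\le s_j\le|\mu_j|+1/t .
\end{equation}
Define
\[
g^J_t=\prod_{j=1}^d\Bigl(\frac{s_j+\mu_j}{2\pi}\,e^{-s_j|z_j|^2}\Bigr)\mathbf e_J,\qquad
g^J_\infty=\prod_{j=1}^d\Bigl(\frac{\max(\mu_j,0)}{\pi}\,e^{-|\mu_j||z_j|^2}\Bigr)\mathbf e_J .
\]
The $j$-th factor of $g^J_t$ is positive and has integral $1+\mu_j/s_j$. So, as $t\to0$, $g_t^J$ is $\mathbf e_J$ times an approximate identity.

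\begin{lemma}\label{gauss}
{\rm(a)} For $0<t\le\tau$ we have $\|g^J_\tau\|\le C_\tau$ and
\[
\bigl\|(\partial_t+D_m^2)(\chi_mg^J_t)\bigr\|_{L^1}\le C_\tau(mt)^{-1/2}.
\]
{\rm(b)} As $t\to\infty$, $g^J_t\to g^J_\infty$ in $L^2$. Moreover $D_\infty g^J_\infty=0$, and
\[
\sum_{|J|=q}\|g^J_\infty\|^2=\pi^{-d}\,|\det\mathcal L_x|\,1_{X(q)}(x).
\]
\end{lemma}

\begin{proof}
(a) The $d$ summands of $D_\infty$ anticommute. Hence $D_\infty^2$ acts on the coefficient of $\mathbf e_J$ as $\sum_{j\in J}a_ja_j^*+\sum_{j\notin J}a_j^*a_j$. On functions of $|z_1|,\dots,|z_d|$ this operator equals $\sum_j(-\partial_{z_j}\partial_{\bar z_j}+\mu_j^2|z_j|^2-\mu_j)$. With \eqref{s} we get
\[
D_\infty^2g^J_t=\sum_j\bigl(s_j-\mu_j-(s_j^2-\mu_j^2)|z_j|^2\bigr)g^J_t=-\partial_tg^J_t .
\]
Therefore
\[
(\partial_t+D_m^2)(\chi_mg^J_t)=(D_m^2\chi_m-\chi_mD_\infty^2)g^J_t=m^{-1/2}(D_mF_m+F_mD_\infty)g^J_t .
\]
The first-order coefficients of $D_m$ are bounded and its zero-order coefficient is $O(1+|z|)$. By \eqref{F}, the last expression is thus bounded pointwise by
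\[
Cm^{-1/2}(1+|z|)^3\bigl(|z||\nabla^2g^J_t|+|\nabla g^J_t|+|g^J_t|\bigr).
\]
For $t\le\tau$ we have $1/t\le s_j\le C_\tau/t$, so $|\nabla^pg^J_t|\le C_\tau t^{-d-p/2}e^{-|z|^2/2t}$ for $p=0,1,2$. Both bounds in (a) follow on integrating with the substitution $z=\sqrt t\,z'$.

(b) The $j$-th factor of $g^J_t$ has squared norm $(s_j+\mu_j)^2/(4\pi s_j)$. If $\mu_j\le0$, this is at most $1/(4\pi t)$ by \eqref{s}. If $\mu_j>0$, then $s_j$ decreases to $\mu_j$. By dominated convergence the factor then tends in $L^2$ to $\pi^{-1}\mu_je^{-\mu_j|z_j|^2}$, whose squared norm is $\mu_j/\pi$. This proves the convergence.

All the $\mu_j$ are positive exactly when $\mathcal L_x$ is nondegenerate and $J=\{j:\lambda_j<0\}$, which gives the formula for the sum. In that case $g^J_\infty$ is annihilated by $\varepsilon_j$ and $a_j^*$ for $j\in J$, and by $a_j$ and $\varepsilon_j^*$ for $j\notin J$. In all other cases $g^J_\infty=0$.
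\end{proof}

\section{Morse inequalities on CR manifolds}

For an orthonormal basis $(f_i)$ of $\mathcal H^q_{m,\le\sigma}$, put $\Pi^q_{m,\le\sigma}(x)=\sum_i|f_i(x)|^2$. The integral of this function is $\dim\mathcal H^q_{m,\le\sigma}$. For $\sigma=0$ it is the Szeg\H{o} kernel function, with integral $\dim H^q_{b,m}(X)$. For $0\le q\le n-1$ write
\[
\rho_q(x)=\frac1{2\pi^n}|\det\mathcal L_x|\,1_{X(q)}(x),\qquad
I_q=\frac1{2\pi^n}\int_{X(q)}|\det\mathcal L_x|\,dv_X(x).
\]

\begin{theorem}\label{upper}
Let $\nu_m\ge0$ and $\nu_m\to0$. Then $m^{-(n-1)}\Pi^q_{m,\le m\nu_m}(x)$ is bounded uniformly in $m\ge1$ and $x\in X$, and
\[
\limsup_{m\to\infty}m^{-(n-1)}\Pi^q_{m,\le m\nu_m}(x)\le k\rho_q(x)\qquad\text{for all }x\in X_k .
\]
\end{theorem}

\subsection{Main results}

Integration of Theorem~\ref{upper} gives the first main result.

\begin{theorem}[weak Morse inequalities]\label{weak}
For $0\le q\le n-1$, as $m\to\infty$,
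\[
\dim H^q_{b,m}(X)\le I_q\,m^{n-1}+o(m^{n-1}).
\]
\end{theorem}

At regular points the local bound is attained as soon as the spectral cutoff tends to infinity.

\begin{theorem}\label{exact}
If $\nu_m\to0$ and $m\nu_m\to\infty$, then
\[
\lim_{m\to\infty}m^{-(n-1)}\Pi^q_{m,\le m\nu_m}(x)=\rho_q(x)\qquad\text{for all }x\in X_{\rm reg},
\]
and $\dim\mathcal H^q_{m,\le m\nu_m}=I_q\,m^{n-1}+o(m^{n-1})$.
\end{theorem}

\begin{theorem}[strong Morse inequalities]\label{strong}
For $0\le q\le n-1$, as $m\to\infty$,
\[
\sum_{j=0}^q(-1)^{q-j}\dim H^j_{b,m}(X)\le m^{n-1}\sum_{j=0}^q(-1)^{q-j}I_j+o(m^{n-1}).
\]
For $q=n-1$ equality holds, which is the asymptotic Riemann--Roch formula.
\end{theorem}

\begin{corollary}[Grauert--Riemenschneider criterion]
If $I_0>I_1$, then $\dim H^0_{b,m}(X)$ lies between two positive multiples of $m^{n-1}$ for large $m$. This applies when the Levi form is positive semidefinite everywhere and positive definite somewhere.
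\end{corollary}

\begin{proof}
Theorem~\ref{strong} with $q=1$ and Theorem~\ref{weak} with $q=0$ give
\[
I_0-I_1-o(1)\le m^{-(n-1)}\dim H^0_{b,m}(X)\le I_0+o(1).
\]
Under the last hypothesis, $I_0>0=I_1$.
\end{proof}

\subsubsection{Negative Fourier components}
Reversing the action changes the signs of $m$, $\omega_0$ and $\mathcal L$. Hence Theorems~\ref{weak} and~\ref{strong} also hold as $m\to-\infty$, with $|m|^{n-1}$ in place of $m^{n-1}$ and $I_{n-1-j}$ in place of each $I_j$.

\subsection{Proofs of Theorem~\ref{upper} and the weak Morse inequalities}

Write $E_m=\mathcal H^q_{m,\le m\nu_m}$ and $\Pi_m=\Pi^q_{m,\le m\nu_m}$, and set
\[
M_m=\max_X\,(m^{-d}\Pi_m)^{1/2}.
\]
Each $M_m$ is finite, so we may discard finitely many $m$ and assume $\nu_m\le1$. For $x\in X$ and $|J|=q$, define linear functionals on $E_m$ by
\[
\ell^J_{m,0}(u)=(R_mu)_J(0),\qquad\ell^J_{m,t}(u)=(R_mu\,|\,\chi_mg^J_t)\quad(0<t\le\infty).
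\]
Every functional $\ell$ on $E_m$ satisfies $\|\ell\|^2=\sum_i|\ell(f_i)|^2$. Hence
\begin{equation}\label{riesz}
m^{-d}\Pi_m(x)=\sum_{|J|=q}\|\ell^J_{m,0}\|^2 .
\end{equation}
For $0<t\le\infty$, the Cauchy--Schwarz inequality and \eqref{norm} give
\begin{equation}\label{cs}
\|\ell^J_{m,t}\|^2\le\frac\kappa{2\pi}\|g^J_t\|^2,\qquad
\|\ell^J_{m,t}-\ell^J_{m,\infty}\|^2\le\frac\kappa{2\pi}\|g^J_t-g^J_\infty\|^2 .
\end{equation}

\begin{lemma}[approximate mean value formula]\label{mean}
For $0<\tau<\infty$,
\[
\|\ell^J_{m,0}-\ell^J_{m,\tau}\|\le C_\tau\bigl(\nu_m+m^{-1/2}M_m\bigr).
\]
\end{lemma}

\begin{proof}
Let $u\in E_m$ with $\|u\|=1$. On the finite-dimensional space $E_m$, the operator $\Box_b/m$ is self-adjoint with eigenvalues in $[0,\nu_m]$. For $0\le t\le\tau$ put $u_t=e^{t\Box_b/m}u\in E_m$. Then $\|u_t\|\le e^\tau$ and $\|u_\tau-u\|\le\tau e^\tau\nu_m$. Since $|u_t|\le\Pi_m^{1/2}\|u_t\|$ pointwise, we have $\sup|R_mu_t|\le C_\tau M_m$.

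By \eqref{Dm}, $\partial_tR_mu_t=D_m^2R_mu_t$. Integration by parts gives
\[
\frac{d}{dt}\,\ell^J_{m,t}(u_t)=\bigl(R_mu_t\,\big|\,(\partial_t+D_m^2)(\chi_mg^J_t)\bigr).
\]
By Lemma~\ref{gauss}(a), this has modulus at most $C_\tau M_m(mt)^{-1/2}$. As $t\to0$, $\ell^J_{m,t}(u_t)$ tends to $\ell^J_{m,0}(u)$, because $g^J_t$ is an approximate identity and $u_t\to u$ uniformly. Integrating over $(0,\tau)$, we obtain
\[
|\ell^J_{m,\tau}(u_\tau)-\ell^J_{m,0}(u)|\le C_\tau m^{-1/2}M_m .
\]
Finally, $|\ell^J_{m,\tau}(u_\tau-u)|\le C_\tau\nu_m$ by \eqref{cs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
First use the ball $B$ of radius $r$ at every point, and take $\tau=1$. Lemma~\ref{mean} and \eqref{cs} give $\|\ell^J_{m,0}\|\le C+Cm^{-1/2}M_m$ for all $x$ and $J$. By \eqref{riesz},
\[
M_m\le C+Cm^{-1/2}M_m
\]
with a new constant $C$. Thus $M_m\le2C$ for $m\ge4C^2$, which proves the uniform bound.

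Now fix $x\in X_k$ and shrink $B$ so that $\kappa=k$. Since $M_m$ is bounded, Lemma~\ref{mean} and \eqref{cs} give, for every $\tau$,
\[
\limsup_{m\to\infty}\|\ell^J_{m,0}-\ell^J_{m,\infty}\|^2\le\frac k{2\pi}\|g^J_\tau-g^J_\infty\|^2 .
\]
The right side tends to $0$ as $\tau\to\infty$, by Lemma~\ref{gauss}(b). So \eqref{riesz} becomes
\begin{equation}\label{key}
m^{-d}\Pi_m(x)=\sum_{|J|=q}\|\ell^J_{m,\infty}\|^2+o(1).
\end{equation}
By \eqref{cs} and Lemma~\ref{gauss}(b), the sum is at most $\frac k{2\pi}\sum_{|J|=q}\|g^J_\infty\|^2=k\rho_q(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
Take $\nu_m=0$. By Theorem~\ref{upper} and Lemma~\ref{null}, the functions $m^{-d}\Pi_m$ are uniformly bounded and their upper limit is at most $\rho_q$ almost everywhere. Integrate and apply Fatou's lemma.
\end{proof}

\subsection{Proofs of Theorem~\ref{exact} and the strong Morse inequalities}

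Because \eqref{key} is an equality, only an $L^2$ computation remains.

\begin{proof}[Proof of Theorem~\ref{exact}]
Let $x\in X_{\rm reg}$ and shrink $B$ so that $\kappa=1$. Then $\Phi$ is an equivariant open embedding, so the coordinates and the frame extend to its image. Fix $J$ with $|J|=q$. There is a unique $\psi_m\in\Omega^{0,q}_m(X)$ supported in this image with $R_m\psi_m=\chi_mg^J_\infty$. Integration over $B\times S^1$ gives
\[
(u\,|\,\psi_m)=2\pi\,(R_mu\,|\,\chi_mg^J_\infty)\qquad\text{for all }u\in\Omega^{0,q}_m(X).
\]
Let $P_m$ be the orthogonal projection onto $E_m$. It follows that
\[
\|\ell^J_{m,\infty}\|=\frac1{2\pi}\|P_m\psi_m\|,\qquad
\|\psi_m\|^2=2\pi\|\chi_mg^J_\infty\|^2\longrightarrow2\pi\|g^J_\infty\|^2 .
\]
Since $D_\infty g^J_\infty=0$, we have $R_mD\psi_m=\sqrt m\,D_m(\chi_mg^J_\infty)=F_mg^J_\infty$. By \eqref{F} this is bounded in $L^2$ as $m\to\infty$, because $g^J_\infty$ is a Gaussian or zero. Expanding $\psi_m$ in eigenforms of $\Box_b=D^2$, we get
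\[
\|\psi_m-P_m\psi_m\|^2\le\frac{\|D\psi_m\|^2}{m\nu_m}=\frac{2\pi\|F_mg^J_\infty\|^2}{m\nu_m}\longrightarrow0 .
\]
Hence $\|\ell^J_{m,\infty}\|^2\to\frac1{2\pi}\|g^J_\infty\|^2$. By \eqref{key} and Lemma~\ref{gauss}(b), $m^{-d}\Pi_m(x)\to\rho_q(x)$. The formula for the dimension follows by dominated convergence, using Theorem~\ref{upper} and Lemma~\ref{null}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
Apply Theorem~\ref{exact} with $\nu_m=m^{-1/2}$ in every degree, and insert the result in \eqref{rank} with $\sigma=\sqrt m$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{null}}

This is the usual argument, also given in \cite{HL}. The set $X\setminus X_{\rm reg}$ is the countable union of the fixed sets of the roots of unity $\zeta\ne1$. Each such $\zeta$ acts as an isometry, and this isometry is not the identity because $X_{\rm reg}\ne\emptyset$. At a fixed point $p$ we have $\zeta\circ\exp_p=\exp_p\circ\,d\zeta_p$. Since $X$ is compact and connected, $\exp_p$ is onto, so $d\zeta_p\ne\mathrm{id}$. The same identity shows that, near $p$, the fixed set lies in the image under $\exp_p$ of the proper subspace $\ker(d\zeta_p-\mathrm{id})$. Hence each fixed set has measure zero. \qed

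\end{document}
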